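\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\mst}{MST}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\wdiam}{wdiam}
\newcommand{\eps}{\varepsilon}
\newcommand{\rG}{\mathbb{G}}
\newcommand{\rK}{\mathbb{K}}
\newcommand{\rS}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title[The local search threshold for minimum spanning trees]{A short proof of the local search threshold for minimum spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the edges of $K_n$ independent Uniform$[0,1]$ weights, start from a fixed connected spanning subgraph, and repeatedly replace a connected induced subgraph of weight at most $\rho$ by the minimum spanning tree (MST) of its vertex set. Addario-Berry, Barrett and Corsini proved that, with high probability, the MST of $K_n$ can be reached when $\rho>1$ and cannot be reached when $\rho<1$. We give a short, self-contained proof of this theorem and of its extension to other weight distributions. The proof treats all starting graphs together, and needs neither Ramsey's theorem, nor estimates on the components of random graphs, nor Frieze's $\zeta(3)$ theorem.
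\end{abstract}

\maketitle

\section{Introduction}

A \emph{local search} algorithm tries to solve an optimization problem by repeatedly improving a small part of a candidate solution. Such algorithms often behave much better on random or randomly perturbed inputs than in the worst case; max-cut is a well-studied example \cite{ABPW,ER}.

Addario-Berry, Barrett and Corsini \cite{ABC} studied local search for the random minimum spanning tree problem, where a part of the candidate counts as small if its weight is at most $\rho$. They showed that the threshold value of $\rho$ for reaching the optimum is the largest possible weight of a single edge. Their proof uses Ramsey's theorem to find an induced clique, star or path in the starting graph, analyzes these special graphs, and then absorbs the other vertices one at a time. It relies throughout on a bound for the weighted diameter of the minimum spanning tree, which is derived from component size estimates for the barely supercritical Erd\H{o}s--R\'enyi graph. We know of no other proof.

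In this note we keep their idea of absorbing vertices one at a time, and replace the probabilistic analysis by two elementary arguments. The diameter is bounded by an induction over the mergers in Kruskal's algorithm, which works whatever the sizes of the merging components. A place to start absorbing is found by trying many independent candidates and taking a union bound.

\subsection{Detailed statement of the results}

We use the terminology of \cite{ABC}. Let $\rG=(K_n,w)$ be the complete graph on $[n]=\{1,\ldots,n\}$ with distinct positive edge weights. For non-empty $S\subset[n]$, let $\rG[S]$ be the induced weighted graph and $\mst(\rG[S])$ its minimum spanning tree. The weight $w(H)$ of a subgraph $H$ is the sum of its edge weights. The \emph{weighted diameter} $\wdiam(T)$ of a tree $T$ is the greatest weight of a path in $T$.

Given a spanning subgraph $H$ of $K_n$, the \emph{step} on $S$ replaces $H[S]$ by $\mst(\rG[S])$ if $H[S]$ is connected, and otherwise does nothing. Its \emph{weight} is $w(H[S])$. An \emph{optimizing sequence} for $(\rG,H)$ is a finite list $\rS$ of sets, on which steps are made in turn starting from $H$, and $\wt(\rS)$ is the greatest weight of these steps. If the final graph is $\mst(\rG)$, then $\rS$ is an \emph{MST sequence}. The least weight of an MST sequence is denoted $\cost(\rG,H)$.

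Now let $X\ge0$ be a random variable with continuous distribution function $F$, and let $\rho^*=\sup\{x:F(x)<1\}$. We assume that $\rho^*<\infty$ and that, for some constant $C$,
\begin{equation}\label{eq:hyp}
x\le C\,F(x)\qquad\text{for all }0\le x\le\rho^*.
\end{equation}
Let $\rK_n$ be the graph $K_n$ with edge weights $w(e)=X_e$ given by independent copies of $X$. \emph{With high probability} means with probability tending to $1$ as $n\to\infty$.

\begin{thm}\label{thm:main}
For each $n$, let $H_n$ be a deterministic connected spanning subgraph of $K_n$. Fix $\eps>0$.
\begin{itemize}
\item[(a)] With high probability, $(\rK_n,H_n)$ has an MST sequence of weight at most $\rho^*+\eps$.
\item[(b)] There is $\delta>0$ such that, with high probability, every optimizing sequence for $(\rK_n,H_n)$ of weight at most $\rho^*-\eps$ ends at a graph of weight at least $\delta n\,w(\mst(\rK_n))$.
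\end{itemize}
Consequently, $\cost(\rK_n,H_n)\to\rho^*$ in probability.
\end{thm}

For Uniform$[0,1]$ weights we have $\rho^*=C=1$, and this is \cite[Theorem~1.1]{ABC}. More generally, suppose that $X$ is bounded and has a density $f$ which is continuous and positive at $0$. Then $x/F(x)\to1/f(0)$ as $x\downarrow0$, so \eqref{eq:hyp} holds. Theorem~\ref{thm:main} thus also contains \cite[Theorem~4.1]{ABC}.

\subsection{Overview of the proof}

All that we need to know about the random tree $\mst(\rK_n)$ is in the following statement.

\begin{prop}\label{prop:kruskal}
\leavevmode
\begin{itemize}
\item[(i)] With high probability, $w(\mst(\rK_n))\le3C$.
\item[(ii)] For each $\eps>0$, the quantity
\[
r_\eps(m):=\sum_{i>m}\Prob\big(\wdiam(\mst(\rK_i))>\eps\big)
\]
tends to $0$ faster than any power of $1/m$ as $m\to\infty$.
\end{itemize}
\end{prop}

\subsubsection*{Lower bound of Theorem~\ref{thm:main}}
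We argue as in \cite{ABC}, with Proposition~\ref{prop:kruskal}(i) in place of Frieze's theorem \cite{Frieze}. A step of weight at most $\rho^*-\eps$ cannot remove an edge of weight greater than $\rho^*-\eps$, so all such edges of $H_n$ belong to the final graph. Since $H_n$ has at least $n-1$ edges, the law of large numbers shows that with high probability these edges have total weight at least $an$, where $a=\frac12\Ex[X\mathbf{1}_{\{X>\rho^*-\eps\}}]>0$. Part (b) follows with $\delta=a/(3C)$.

\subsubsection*{Upper bound of Theorem~\ref{thm:main}}
A \emph{search order} of a connected graph $H$ is a listing $v_1,\ldots,v_n$ of its vertices in which every vertex except $v_1$ has an earlier neighbour in $H$. Its \emph{prefixes} are the sets $\{v_1,\ldots,v_i\}$, $1\le i\le n$. When the weighted graph $\rG$ is clear from context, we write
\[
D(U)=\wdiam\big(\mst(\rG[U])\big).
\]
The upper bound splits into a deterministic and a probabilistic statement.

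\begin{prop}\label{prop:eating}
Let $\rG=(K_n,w)$ have distinct edge weights in $(0,\rho^*]$, and let $H$ be a connected spanning subgraph of $K_n$. If $H$ has a search order in which every prefix $U$ satisfies $D(U)\le\eps$, then $\cost(\rG,H)\le\rho^*+\eps$.
\end{prop}

\begin{prop}\label{prop:order}
In the setting of Theorem~\ref{thm:main}, with high probability $H_n$ has a search order in which every prefix $U$ satisfies $D(U)\le\eps$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:eating} and~\ref{prop:order} give (a), and (b) was proved above. Once $\delta n>1$, the event in (b) rules out MST sequences of weight at most $\rho^*-\eps$, so the last assertion follows.
\end{proof}

We prove Proposition~\ref{prop:eating} in Section~\ref{sec:eating} and Proposition~\ref{prop:order} in Section~\ref{sec:order}. Section~\ref{sec:conclusion} contains some closing remarks, and Proposition~\ref{prop:kruskal} is proved from first principles in Appendix~\ref{app:diam}.

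\section{The eating algorithm}\label{sec:eating}

Proposition~\ref{prop:eating} is a version of the \emph{eating algorithm} of \cite[Corollary~2.2]{ABC}. In the proof below, the second phase is that of \cite[Lemma~2.9]{ABC}. The first phase adapts the argument given in \cite[Section~2.1]{ABC} for absorbing a leaf. By using paths with fewest edges we make it apply to a vertex of any degree, so the Voronoi decomposition of \cite{ABC} is not needed.

Recall the \emph{cycle rule}: when weights are distinct, an edge lies in the minimum spanning tree if and only if it is not the heaviest edge of any cycle. It has two immediate consequences.
\begin{itemize}
\item[(M1)] If $S\subset U$, then every edge of $\mst(\rG[U])$ with both ends in $S$ lies in $\mst(\rG[S])$.
\item[(M2)] If $P$ is the path in $\mst(\rG[U])$ between distinct vertices $a$ and $b$, then no edge of $P$ is heavier than $ab$.
\end{itemize}

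\begin{proof}[Proof of Proposition~\ref{prop:eating}]
We show by induction that, for each prefix $U$, we can turn $H[U]$ into $\mst(\rG[U])$ by steps on subsets of $U$, each of weight at most $\rho^*+\eps$. This is trivial when $|U|=1$. Suppose it has been done for $U$, let $v$ be the next vertex, and put
\[
T=\mst(\rG[U]),\qquad T'=\mst(\rG[U\cup\{v\}]).
\]
At any moment, let $J$ be the subgraph of the current graph induced by $U\cup\{v\}$. Initially $J[U]=T$, and $J$ is connected because the edges of $H$ at $v$ have not been touched. Steps on subsets of $U\cup\{v\}$ keep $J$ connected, and by (M1) they never remove an edge of $T'$.

\smallskip
\emph{First phase: inserting the edges of $T'$.} By (M1), the edges of $T'$ inside $U$ are already present. We insert the others while maintaining $J[U]\subset T$. If an edge $vu$ of $T'$ is missing, take a path $P$ from $v$ to $u$ in $J$ with as few edges as possible, and make the step on its vertex set $S$. By minimality, $J[S]=P$. Since $P$ consists of one edge at $v$ followed by a path of $T$, the step has weight at most $\rho^*+\eps$. It inserts $vu$, by (M1). It creates no new edge inside $U$: by (M2), a chord of the path $P-v$ is the heaviest edge of a cycle in $\rG[S]$. Repeating this, we reach $J\supset T'$.

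\smallskip
\emph{Second phase: deleting the other edges.} If $J\neq T'$, choose an edge $ab$ of $J$ outside $T'$ for which the path $P$ from $a$ to $b$ in $T'$ has as few edges as possible. Make the step on the vertex set $S$ of $P$. By minimality, $J[S]$ consists of $P$ and $ab$, so the step has weight at most $\rho^*+\eps$. By (M1) we have $\mst(\rG[S])=P$, so the step just deletes $ab$. Repeating this, we reach $J=T'$.
\end{proof}

\section{Finding a good search order}\label{sec:order}

Proposition~\ref{prop:kruskal}(ii) takes care of the long prefixes of any fixed search order, so the difficulty lies with the short ones. We show that the first $m$ prefixes are all good with probability at least a fixed power of $1/m$. Polynomially many independent attempts then suffice, and this is few enough for a union bound over all their longer prefixes.

\subsection{The first prefixes}

The idea of starting from a few very light edges comes from \cite[Section~3]{ABC}, and \eqref{eq:compare} below is a variant of \cite[Proposition~3.4]{ABC}. Here it is important that the number of light edges does not grow with $m$.

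\begin{lemma}\label{lem:block}
For each $\eps>0$ there is a positive integer $\ell$ such that, for all large $m$, in $\rK_m$ we have
\[
\Prob\big(D([i])\le\eps\text{ for all }1\le i\le m\big)\ge m^{-\ell}.
\]
\end{lemma}

\begin{proof}
Fix $k\ge2$ with $r_{\eps/3}(k)\le1/2$. Let $m>k$, put $\eta=\eps/(3m)$, and let $A$ be the event that all $\binom k2$ edges inside $[k]$ have weight at most $\eta$. By \eqref{eq:hyp}, for large $m$,
\begin{equation}\label{eq:PA}
\Prob(A)=F(\eta)^{\binom k2}\ge\Big(\frac{\eps}{3Cm}\Big)^{\binom k2}\ge2m^{-k^2}.
\end{equation}
Form $\rK_m^*$ from $\rK_m$ by replacing each weight inside $[k]$ which exceeds $\eta$ by an independent sample of $X$ conditioned on $X\le\eta$. Then $\rK_m^*$ has the law of $\rK_m$ conditioned on $A$. Write $D$ and $D^*$ for the diameters in $\rK_m$ and $\rK_m^*$ respectively. Clearly $D^*([i])\le k\eta\le\eps$ for $i\le k$. We claim that
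\begin{equation}\label{eq:compare}
D^*([i])\le2D([i])+\eps/3\qquad\text{for }k<i\le m.
\end{equation}

We have only lowered weights, and only inside $[k]$. So, by the cycle rule, an edge of $\mst(\rK_m^*[\{1,\ldots,i\}])$ which is not inside $[k]$ also lies in $\mst(\rK_m[\{1,\ldots,i\}])$, with the same weight. Let $P$ be a path in the former tree. If $P$ has at most one vertex in $[k]$, its weight is therefore at most $D([i])$. Otherwise, let $a$ and $b$ be its first and last vertices in $[k]$. The parts of $P$ before $a$ and after $b$ each have weight at most $D([i])$. Since $ab$ has weight at most $\eta$ in $\rK_m^*$, so does every edge of $P$ between $a$ and $b$, by (M2). These edges contribute at most $m\eta=\eps/3$, which proves \eqref{eq:compare}.

By the choice of $k$, with probability at least $1/2$ we have $D([i])\le\eps/3$ for all $k<i\le m$, and hence $D^*([i])\le\eps$ for all $i\le m$. Together with \eqref{eq:PA}, this proves the lemma with $\ell=k^2$.
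\end{proof}

\subsection{Proof of Proposition~\ref{prop:order}}

Take $\ell$ from Lemma~\ref{lem:block}, fix a large $m$, and put $N=m^{\ell+1}$ and $s=mN$. A connected graph with all degrees less than $s$ and with no path on $s$ vertices has at most $s^s$ vertices. So for $n>s^s$, the graph $H_n$ contains a path on $s$ vertices or a star with $s$ leaves, not necessarily induced. Cutting up this path or star, we obtain sets $B_1,\ldots,B_N$ of size $m$, each connected in $H_n$, any two of which share at most one vertex. For each $j$, fix a search order of $H_n[B_j]$ and extend it to a search order of $H_n$. None of these choices depends on the weights.

Let $E_j$ be the event that the first $m$ prefixes $U$ of the $j$th order all satisfy $D(U)\le\eps$. This event depends only on the weights inside $B_j$, so $E_1,\ldots,E_N$ are independent. By Lemma~\ref{lem:block}, the probability that none of them occurs is at most $(1-m^{-\ell})^N\le e^{-m}$. Also, by a union bound, the probability that one of the $N$ orders has a prefix $U$ with $|U|>m$ and $D(U)>\eps$ is at most $Nr_\eps(m)$.

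Thus, for all $n>s^s$, one of the $N$ orders has the required property, except with probability at most
\[
e^{-m}+m^{\ell+1}r_\eps(m).
\]
By Proposition~\ref{prop:kruskal}(ii), this is as small as we wish if $m$ is large. \qed

\section{Conclusion}\label{sec:conclusion}

\subsection{More general weight distributions}

The assumption $\rho^*<\infty$ is not needed for the convergence of the cost. Suppose that $F$ is continuous and $\rho^*=\infty$, and fix $n-1$ edges of $H_n$. For any $\rho$, with high probability linearly many of them have weight greater than $\rho$. By symmetry, the expected number of them in $\mst(\rK_n)$ is $2(n-1)/n<2$. So with high probability some edge of weight greater than $\rho$ has to be removed, and $\cost(\rK_n,H_n)\to\infty$ in probability, as noted in \cite[Section~4.1]{ABC}.

\subsection{Open questions}

Our proof uses the weights of the whole graph to select a search order, and gives little information about the size of $\cost(\rK_n,H_n)-\rho^*$. It therefore does not answer the questions of \cite[Section~4.2]{ABC}, such as how this difference fluctuates and whether randomly chosen steps find the minimum spanning tree.

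\appendix

\section{Bounds on the weighted diameter}\label{app:diam}

Here we prove Proposition~\ref{prop:kruskal}. We use the standard description of Kruskal's algorithm as a coalescent in which components are joined at uniformly random vertices; see \cite{AB,Aldous}. The unweighted diameter of $\mst(\rK_n)$ is known to be of order $n^{1/3}$ \cite{ABR}, and a tail bound for the weighted diameter is given in \cite[Theorem~2.3]{ABC}. We use neither result. The randomness of the points of attachment is by itself enough to rule out paths much longer than $n^{3/4}$.

Define a \emph{glued tree} on a finite set $S$ recursively. If $|S|=1$, it is the one-vertex tree. Otherwise, for some deterministic partition of $S$ into non-empty sets $A$ and $B$, it consists of glued trees on $A$ and on $B$ and an edge $ab$ with $(a,b)$ uniform on $A\times B$, these three objects being independent.

\begin{lemma}\label{lem:glued}
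For any $t>0$, a glued tree on $n$ vertices contains a path with at least $t$ vertices with probability at most $2n^2\exp(-tn^{-3/4}/16)$.
\end{lemma}

\begin{proof}
Put $\theta=n^{-3/4}/8$. For each set $S$ arising in the recursive construction, let $L_S$ be the number of vertices on the path between two uniform vertices of $S$, chosen independently of each other and of the tree. Let $\varphi_S=\Ex[(1+\theta)^{L_S}]-1\ge0$. We show by induction that
\begin{equation}\label{eq:phi}
\varphi_S\le\theta|S|^{3/4}.
\end{equation}
Equality holds when $|S|=1$. Otherwise, let $S$ be split into $A$ and $B$, and put $x=|A|/|S|$ and $y=|B|/|S|=1-x$. The two random vertices both lie in $A$ with probability $x^2$, and both lie in $B$ with probability $y^2$. In the remaining case, the path runs from a uniform vertex of $A$ to $a$, and then from $b$ to a uniform vertex of $B$. As $a$ and $b$ are themselves uniform and independent, its number of vertices is a sum of independent copies of $L_A$ and $L_B$. Hence
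\[
1+\varphi_S=x^2(1+\varphi_A)+y^2(1+\varphi_B)+2xy(1+\varphi_A)(1+\varphi_B),
\]
which rearranges to
\[
\varphi_S=x\varphi_A+y\varphi_B+xy(\varphi_A+\varphi_B+2\varphi_A\varphi_B).
\]
Put $M=\theta|S|^{3/4}\le1/8$. By induction and concavity, $\varphi_A\le M(1-y)^{3/4}\le M(1-\frac34y)$, and likewise $\varphi_B\le M(1-\frac34x)$. Therefore
\[
\varphi_S\le M\big(1-\tfrac32xy\big)+xy\big(\tfrac54M+2M^2\big)\le M,
\]
which proves \eqref{eq:phi}.

When $S$ is the whole vertex set, \eqref{eq:phi} and Markov's inequality give $\Prob(L_S\ge t)\le\frac98(1+\theta)^{-t}\le2e^{-\theta t/2}$. Given the tree, the two random vertices are the ends of a longest path with probability at least $n^{-2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kruskal}]
The variables $Y_e=-\log(1-F(X_e))$ are independent and exponential with mean $1$. Almost surely they are in the same order as the $X_e$, and $X_e\le CF(X_e)\le CY_e$ by \eqref{eq:hyp}. Kruskal's algorithm thus builds $\mst(\rK_n)$ from the empty forest by examining each edge $e$ at time $Y_e$, and accepting it if it joins two different components.

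Suppose the forest has just come to have $j+1$ components, where $1\le j\le n-1$, and let $R_j$ be the number of edges of $K_n$ between different components. None of these edges has yet been examined. By the memoryless property, given the past, the next accepted edge is uniform among them and arrives after a time $Z_j/R_j$, where $Z_j$ is exponential with mean $1$. In particular, $Z_1,\ldots,Z_{n-1}$ are independent.

Every vertex has at least $j$ vertices outside its component, so $R_j\ge nj/2$. The waiting time $Z_j/R_j$ contributes to $Y_e$ for exactly $j$ accepted edges $e$. It follows that
\begin{equation}\label{eq:weights}
w\big(\mst(\rK_n)\big)\le\frac{2C}{n}\sum_{j=1}^{n-1}Z_j
\qquad\text{and}\qquad
\max_{e\in\mst(\rK_n)}X_e\le\frac{2C}{n}\sum_{j=1}^{n-1}\frac{Z_j}{j}.
\end{equation}
The first bound and the law of large numbers give (i).

For (ii), note that each possible sequence of accepted edges has probability $\prod_j R_j^{-1}$, which depends only on the successive partitions of $[n]$ into components. Given these partitions, the accepted edges are therefore independent, and the one which merges components $A$ and $B$ is uniform on $A\times B$. In other words, $\mst(\rK_n)$ is conditionally a glued tree. By Lemma~\ref{lem:glued} and a union bound, except with probability at most
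\begin{equation}\label{eq:tail}
2n^2\exp(-n^{1/20}/16)+n\exp(-n^{1/20}),
\end{equation}
all paths of $\mst(\rK_n)$ have fewer than $n^{4/5}$ vertices and all the $Z_j$ are at most $n^{1/20}$. In that case, the second bound in \eqref{eq:weights} gives
\[
\wdiam\big(\mst(\rK_n)\big)\le n^{4/5}\cdot\frac{2C}{n}\,n^{1/20}(1+\log n)=\frac{2C(1+\log n)}{n^{3/20}},
\]
which is at most $\eps$ for large $n$. Since the sum of \eqref{eq:tail} over $n>m$ tends to $0$ faster than any power of $1/m$, this proves (ii).
\end{proof}

\begin{thebibliography}{9}

\bibitem{AB}
L.~Addario-Berry, \emph{Partition functions of discrete coalescents: from Cayley's formula to Frieze's $\zeta(3)$ limit theorem}, arXiv:1407.8538 (2014).

\bibitem{ABC}
L.~Addario-Berry, J.~Barrett, and B.~Corsini, \emph{Finding minimum spanning trees via local improvements}, arXiv:2205.05075 (2022). Statement numbers refer to the version of May 2022.

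\bibitem{ABR}
L.~Addario-Berry, N.~Broutin, and B.~Reed, \emph{Critical random graphs and the structure of a minimum spanning tree}, Random Structures Algorithms, 35 (2009), pp.~323--347.

\bibitem{Aldous}
D.~Aldous, \emph{A random tree model associated with random graphs}, Random Structures Algorithms, 1 (1990), pp.~383--402.

\bibitem{ABPW}
O.~Angel, S.~Bubeck, Y.~Peres, and F.~Wei, \emph{Local max-cut in smoothed polynomial time}, in Proceedings of the 49th Annual ACM Symposium on Theory of Computing, 2017.

\bibitem{ER}
M.~Etscheid and H.~R\"oglin, \emph{Smoothed analysis of local search for the maximum-cut problem}, ACM Trans. Algorithms, 13 (2017).

\bibitem{Frieze}
A.~M.~Frieze, \emph{On the value of a random minimum spanning tree problem}, Discrete Appl. Math., 10 (1985), pp.~47--56.

\end{thebibliography}

\end{document}
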